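\documentclass{amsproc}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{aff}{The corrected affine identity}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Winding loops and the affine Fomin identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fomin's identity interprets a determinant of hitting probabilities in terms of walks which avoid the loop-erasures of their predecessors. Arista and O'Connell stated an affine version, for walks in a periodic strip. We show that their statement is false in general, and that it becomes true, under the same hypotheses, once an explicit factor is inserted. The proof is short and involves no switching of paths: it consists of a row operation and a count of loops. The factor does not depend on the end points, so the connection with the circular orthogonal ensemble is preserved.
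\end{abstract}

\maketitle

\section{Introduction}

Fomin's identity \cite{Fomin} is the counterpart of the Karlin--McGregor formula for walks which may revisit a vertex. The main theorem of Arista and O'Connell \cite[Theorem 3.1]{AO} is a version of it in which the walks avoid each other cyclically. That theorem cannot be proved as stated: in Section \ref{counter} we give a Markov chain for which it equates a probability with $-1/60$. What is missing is the contribution of loops which wind around the cylinder. We give a short, self-contained proof of the corrected identity, for all the graphs, weights and end points allowed in \cite{AO}. When no such loops are present, it reduces to the original statement.

\subsection{The affine determinant formula}\label{setting}
Let $G$ be the lattice strip with vertex set $V=\Z\times\{0,\dots,N\}$, $N\geq1$, neighbours being joined in both directions. Let $\partial\Gamma$ be its top row and $U=V\setminus\partial\Gamma$. The edge weights $\omega$ are invariant under the translation $\cS$ by $(M,0)$, and the weight of a path, or of a family of paths, is the product of its edge weights. Write $h(a,b)$ for the total weight of the paths from $a$ to $b\in\partial\Gamma$ which stay in $U$ until their last step.

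The weights are either formal indeterminates or the transition probabilities of a Markov chain. In the second case we give weight zero to the edges leaving any vertex from which the chain cannot reach $\partial\Gamma$. This changes the weight of no path to $\partial\Gamma$.

Fix integers $x_n<\dots<x_1<x_n+M$ and $y_n<\dots<y_1<y_n+M$, and put $a_i=(x_i,0)$, $b_i=(y_i,N)$. We extend every $n$-tuple of vertices or paths to all integer indices by the rule
\[
a_{i-n}=\cS a_i,\qquad b_{i-n}=\cS b_i,\qquad P_{i-n}=\cS P_i .
\]
For $m\in\Z$, let $F_m$ be the total weight of the families $(P_1,\dots,P_n)$ in which $P_i$ goes from $a_i$ to $b_{i-m}$, stays in $U$ until its last step, and satisfies
\begin{equation}\label{cond}
P_i\cap LE(P_{i-1})=\emptyset,\qquad 1\leq i\leq n.
\end{equation}
Here $LE$ is chronological loop-erasure and $P_0=\cS P_n$. Finally, let $\zeta=(-1)^{n-1}$ and
\[
\Delta(z)=\det\Big(\sum_{k\in\Z}z^k\,h(a_i,\cS^kb_j)\Big)_{i,j=1}^n .
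\]
The coefficient of $z^m$ in $\Delta(z)$ is
\[
R_m=\sum_{\sigma\in S_n}\ \sum_{k_1+\dots+k_n=m}\sgn(\sigma)\prod_{i=1}^n h(a_i,\cS^{k_i}b_{\sigma(i)}).
\]
In this notation, Theorem 3.1 and Proposition 3.3 of \cite{AO} assert, respectively, that
\begin{equation}\label{claims}
F_0=R_0\qquad\text{and}\qquad \sum_{m\in\Z}F_m=\Delta(\zeta).
\end{equation}

By a \emph{loop} we mean a closed path $\ell$ of length $|\ell|\geq1$, with a specified starting point. A loop in the cylinder $\tilde G=G/\cS$ has \emph{winding number} $w(\ell)=k$ if it lifts to a path from some $v$ to $\cS^kv$. With $\tilde U=U/\cS$, define
\begin{equation}\label{Lambda}
\Lambda(z)=\exp\sum_{\ell\subset\tilde U,\ w(\ell)\neq0}z^{w(\ell)}\frac{\omega(\ell)}{|\ell|}.
\end{equation}
Note that $\Lambda$ depends neither on $n$ nor on the vertices $a_i$, $b_i$.

\begin{aff}
Both statements in (\ref{claims}) become true when $\Delta$ is replaced by $\Delta/\Lambda$. More precisely, $\zeta^mF_m$ is the coefficient of $z^m$ in $\Delta(z)/\Lambda(z)$, for every $m\in\Z$ (Theorem \ref{main}).
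\end{aff}

\subsection{Method and earlier work}
The argument in \cite{AO} adapts Fomin's loop-erased switching to the affine symmetric group, and reaches a single determinant through two calculations with roots of unity. We instead write $\Delta(z)$ and $\sum_m(\zeta z)^mF_m$ as sums over the same self-avoiding paths, and compare the loops attached to them. The key observation is that a loop in the strip meets an \emph{interval} of these paths, so there is just one path which it meets while avoiding the previous one.

The general tools are known, and we prove them only for completeness. Lemma \ref{erase} is the usual formula for the weight of a loop-erased path; see \cite[Chapter 9]{LL} and \cite{Topics}. Lemma \ref{expand} is a form of Fomin's identity, equivalent to a formula of Talaska \cite{Talaska}. Weights which record windings were used for non-intersecting paths in \cite{Fulmek,LW}, and together with loop measures by Lawler \cite{Edge}.

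The closest work is that of Berestycki, Lis, Liu and Peltola \cite{BLLP}. They apply Fomin's identity with complex weights in an annulus to compute the winding of branches of a uniform spanning tree, and exponentials of the form (\ref{Lambda}) appear in their formulas. Our contribution is the comparison with the cyclic condition (\ref{cond}), and the resulting correction of (\ref{claims}).

\subsection{Organisation of the paper}
Section \ref{background} contains the two general lemmas. In Section \ref{affine} we prove the corrected identity, decide when the original one holds, and give the counterexample. Section \ref{circular}, which is not needed for the proof, treats the circular orthogonal ensemble.

\section{Loop-erased walks and determinants}\label{background}

In this section the graph is any locally finite weighted directed graph, possibly with multiple edges and self-edges. The calculations are valid for formal power series, and for complex weights when the sums converge absolutely.

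An \emph{exit path} of a vertex set $A$ is a path, possibly of length zero, whose last vertex and no other lies outside $A$. Let $h_A(x,y)$ be the total weight of the exit paths from $x$ to $y\notin A$. For a finite vertex set $K$, put
\[
g_A(K)=\exp\sum_{\ell\subset A,\ \ell\cap K\neq\emptyset}\frac{\omega(\ell)}{|\ell|}.
\]
We use the same notation when $K$ is a vertex, a path or a family of paths. Separating the loops which visit $v$ from the others gives
\begin{equation}\label{split}
g_A(K)=g_A(v)\,g_{A\setminus v}(K\setminus v),\qquad v\in K.
\end{equation}

\begin{lemma}\label{erase}
For $v\in A$, the paths from $v$ to $v$ in $A$ have total weight $g_A(v)$. If $\gamma$ is a self-avoiding exit path of $A$, the exit paths $P$ of $A$ with $LE(P)=\gamma$ have total weight $\omega(\gamma)g_A(\gamma)$.
\end{lemma}

\begin{proof}
Let $f$ be the total weight of the loops in $A$ which start at $v$ and return there only at the last step. If a loop $\ell$ leaves $v$ exactly $r\geq1$ times, then $r$ of its $|\ell|$ cyclic shifts start at $v$. Such loops therefore contribute $f^r/r$ to the exponent of $g_A(v)$. Hence $g_A(v)=1/(1-f)=\sum_{r\geq0}f^r$, which is the first claim.

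Let $v_0,\dots,v_s$ be the vertices of $\gamma$. By the definition of loop-erasure, $P$ is obtained uniquely from $\gamma$ by inserting at each $v_j$, $j<s$, an arbitrary path from $v_j$ to $v_j$ in $A\setminus\{v_0,\dots,v_{j-1}\}$. The second claim now follows from the first and (\ref{split}).
\end{proof}

\begin{lemma}\label{expand}
Let $A$ be finite, let $p_1,\dots,p_n$ be any vertices, and let $q_1,\dots,q_n\notin A$ be distinct. Then
\begin{equation}\label{expansion}
\det\big(h_A(p_i,q_j)\big)_{i,j=1}^n=\sum_{\sigma\in S_n}\sgn(\sigma)\sum_{\gamma}\omega(\gamma)\,g_A(\gamma),
\end{equation}
where $\gamma$ runs over the families of disjoint self-avoiding exit paths $\gamma_i$ from $p_i$ to $q_{\sigma(i)}$.
\end{lemma}

\begin{proof}
We use induction on $|A|$. If no $p_i$ lies in $A$, both sides equal $\det(\delta_{p_i,q_j})$. Otherwise, choose $v=p_i\in A$ and put $B=A\setminus v$. Cutting a path at its first, or at its last, visit to $v$ gives
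\begin{align*}
h_A(p,q_j)&=h_B(p,q_j)+h_B(p,v)\,h_A(v,q_j),\\
h_A(v,q_j)&=g_A(v)\sum_{e:v\to u}\omega(e)\,h_B(u,q_j).
\end{align*}
By the first equation, subtracting multiples of row $i$ turns $h_A$ into $h_B$ in all other rows. By the second, the left hand side $\Phi_A$ of (\ref{expansion}) then satisfies
\[
\Phi_A(p_1,\dots,v,\dots,p_n)=g_A(v)\sum_{e:v\to u}\omega(e)\,\Phi_B(p_1,\dots,u,\dots,p_n).
\]
The right hand side satisfies the same recursion: remove the first edge $e$ of $\gamma_i$ and use (\ref{split}).
\end{proof}

\section{The affine identity}\label{affine}

\subsection{Statement and proof}
We return to the setting of Section \ref{setting}. For formal weights, all quantities are power series in the weights, with coefficients in $\mathbb{Q}[z,z^{-1}]$. For a Markov chain we take $|z|=1$. As $\tilde U$ is finite and the chain is absorbed or killed with positive probability from each of its vertices, the total weight of the paths of length $t$ in $\tilde U$ decays exponentially in $t$. All sums below thus converge absolutely.

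\begin{theorem}\label{main}
For every $n\geq1$ and all $a_i$, $b_i$ as in Section \ref{setting},
\begin{equation}\label{identity}
\det\Big(\sum_{k\in\Z}z^k\,h(a_i,\cS^kb_j)\Big)_{i,j=1}^n=\Lambda(z)\sum_{m\in\Z}(\zeta z)^mF_m .
\end{equation}
\end{theorem}

\begin{remark}
Only planarity and periodicity are used. The proof applies unchanged to the other periodic planar lattices of \cite[Section 3.4]{AO}.
\end{remark}

\begin{proof}
Call a family $\gamma=(\gamma_1,\dots,\gamma_n)$ of self-avoiding exit paths of $U$ \emph{admissible} if $\gamma_i$ goes from $a_i$ to some $b_{\pi(i)}$, $\pi(i)\in\Z$, and $\gamma_i\cap\gamma_{i-1}=\emptyset$ for all $i$. Prolonged one unit downwards from $a_i$, each $\gamma_i$ cuts $\mathbb{R}\times[-1,N]$ into a left and a right side, and lies on the left of $\gamma_{i-1}$. Consequently:
\begin{itemize}
\item[$(*)$] the paths $\gamma_i$, $i\in\Z$, are pairwise disjoint and ordered from right to left, and $\gamma_j$ separates $\gamma_i$ from $\gamma_k$ whenever $i<j<k$.
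\end{itemize}
In particular $\pi$ is strictly increasing. Since $\pi(i+n)=\pi(i)+n$, there is an integer $m=m(\gamma)$ with $\pi(i)=i-m$ for all $i$.

\emph{The strip.} If a family is counted by $F_m$, its loop-erasures form an admissible family $\gamma$ with $m(\gamma)=m$. Once $\gamma$ is fixed, (\ref{cond}) says that each $P_i$, separately, is an exit path of $U\setminus\gamma_{i-1}$. By Lemma \ref{erase},
\begin{equation}\label{strip}
F_m=\sum_{\gamma:\ m(\gamma)=m}\omega(\gamma)\prod_{i=1}^n g_{U\setminus\gamma_{i-1}}(\gamma_i).
\end{equation}

\emph{The cylinder.} The vertices $a_1,\dots,a_n,b_1,\dots,b_n$ lie in different $\cS$-orbits, so we may choose $d:V\to\Z$ which vanishes on them and satisfies $d(\cS v)=d(v)+1$. Give the image in $\tilde G$ of an edge $e:u\to v$ the weight $z^{d(v)-d(u)}\omega(e)$. A loop $\ell$ then acquires the factor $z^{w(\ell)}$, and $\Delta(z)=\det(h_{\tilde U}(\tilde a_i,\tilde b_j))$, where tildes denote projections.

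Expand this determinant by Lemma \ref{expand}. Paths in $\tilde G$ are self-avoiding and disjoint exactly when all their lifts are. So, by $(*)$, the terms correspond bijectively to the admissible families. The permutation attached to $\gamma$ is $i\mapsto i-m$ modulo $n$, of sign $\zeta^m$. The power of $z$ carried by $\gamma$ is $\sum_{i=1}^nd(b_{i-m})=m$, because raising $m$ by one replaces the end point $b_{n-m}$ by $\cS b_{n-m}$. Therefore
\begin{equation}\label{cylinder}
\Delta(z)=\sum_{\gamma}(\zeta z)^{m(\gamma)}\,\omega(\gamma)\,g_{\tilde U}(\tilde\gamma).
\end{equation}

\emph{Comparison.} By (\ref{strip}) and (\ref{cylinder}), it remains to show that
\begin{equation}\label{key}
g_{\tilde U}(\tilde\gamma)=\Lambda(z)\prod_{i=1}^n g_{U\setminus\gamma_{i-1}}(\gamma_i)
\end{equation}
for each admissible $\gamma$. We check that every loop $\ell\subset\tilde U$ contributes equally to the exponents of the two sides.

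Suppose $w(\ell)\neq0$. Repeating $\ell$ indefinitely in both directions and lifting, we get a path joining the two ends of the strip, which must meet $\gamma_1$. So $\ell$ is counted once on the left. On the right it is counted once in $\Lambda(z)$, and not in the product, since its lifts are not closed.

Suppose $w(\ell)=0$. Its lifts are the translates $\cS^k\ell'$, $k\in\Z$, of a loop $\ell'\subset U$. If $\ell$ misses $\tilde\gamma$, it is counted on neither side. Otherwise, by $(*)$, the indices of the paths met by $\ell'$ form a finite non-empty interval. Hence there is exactly one $i\in\Z$ such that $\ell'$ meets $\gamma_i$ and avoids $\gamma_{i-1}$. For $\cS^k\ell'$ this index is $i-kn$, which lies in $\{1,\dots,n\}$ for exactly one $k$. So $\ell$ is counted once on each side, and (\ref{key}) follows.
\end{proof}

\subsection{Determinant formulas on the cylinder}
The following three formulas replace Theorem 3.1, Corollary 3.2 and Proposition 3.3 of \cite{AO}, in that order.

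\begin{cor}\label{three}
Write $1/\Lambda(z)=\sum_mc_mz^m$. Then
\[
F_0=\sum_{m\in\Z}c_{-m}R_m,\qquad
\sum_{m\in\Z}F_{nm}=\frac1n\sum_{z^n=1}\frac{\Delta(z)}{\Lambda(z)},\qquad
\sum_{m\in\Z}F_m=\frac{\Delta(\zeta)}{\Lambda(\zeta)}.
\]
In particular, $\Delta(\zeta)\geq0$ for a Markov chain.
\end{cor}

\begin{proof}
Divide (\ref{identity}) by $\Lambda(z)$. Then take the constant term, average over the $n$-th roots of unity (note that $\zeta^n=1$), or set $z=\zeta$. For a Markov chain, $\Lambda(\zeta)$ is the exponential of a real number.
\end{proof}

\begin{remark}
The factor is easy to compute. Let $Q(z)$ be the matrix, indexed by $\tilde U$, of the weights used in (\ref{cylinder}), and let $D(z)=\det(I-Q(z))$. Then $-\log D(z)=\sum_{t\geq1}\operatorname{tr}Q(z)^t/t$ is the sum in (\ref{Lambda}) without the restriction $w(\ell)\neq0$. Thus $1/\Lambda(z)=e^{\kappa}D(z)$, where $\kappa$ is the constant term of $-\log D(z)$. In particular, only finitely many $c_m$ are non-zero.
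\end{remark}

\begin{cor}\label{when}
If every loop in $\tilde U$ with non-zero winding number has weight zero, then (\ref{claims}) holds. If some such loop has non-zero weight, and some $F_m$ is non-zero, then the identity $F_0=R_0$ fails for the end points $(b_{1-k},\dots,b_{n-k})$, for at least one $k\in\Z$.
\end{cor}

\begin{proof}
In the first case $\Lambda=1$. For the second, passing to the end points $b_{i-k}$ multiplies $\Delta(z)$ by $(\zeta z)^{-k}$, so the identity in question reads $F_k=\zeta^kR_k$. If it held for all $k$, then (\ref{identity}) would give $(\Lambda(z)-1)\sum_m(\zeta z)^mF_m=0$. There are finitely many admissible families, so the sum is a non-zero Laurent polynomial, and hence $\Lambda=1$. But no cancellation occurs in (\ref{Lambda}) at $z=1$, so $\Lambda(1)\neq1$.
\end{proof}

Taking $b_i$ directly above $a_i$, we see that the uncorrected statement has counterexamples for all $M\geq n\geq1$ and $N\geq1$, whenever no edge leaving $U$ has weight zero.

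\subsection{A counterexample}\label{counter}
The following calculation is independent of Theorem \ref{main}. Let $N=1$ and $M=n=2$. From the bottom row, the chain steps left, right and up with probabilities $\frac25$, $\frac25$ and $\frac15$. Then $h((x,0),(x+s,1))$ is the unique bounded solution of $u(s)=\frac25u(s-1)+\frac25u(s+1)+\frac15\delta_{s,0}$, namely
\[
u(s)=\tfrac13\,2^{-|s|}.
\]
Let $a_1=(1,0)$ and $a_2=(0,0)$.

First take $b_1=(1,1)$ and $b_2=(0,1)$. Both loop-erasures are vertical edges, so (\ref{cond}) says that neither walk visits the right neighbour of its own starting point. That neighbour is reached with probability $u(1)/u(0)=\frac12$. Hence
\[
F_0=\Big(u(0)-\tfrac12u(1)\Big)^2=\frac1{16},
\qquad\text{whereas}\qquad
R_0=\sum_{s\in\Z}(-1)^su(s)^2=\frac1{15}.
\]
For $m\neq0$ the loop-erasures overlap, so $F_m=0$. At $z=-1$ the matrix defining $\Delta$ is $\frac15I$, so $\Delta(\zeta)=\frac1{25}$. Both statements in (\ref{claims}) therefore fail.

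Next take $b_1=(2,1)$ and $b_2=(1,1)$. Now $P_2$ must visit $a_1$, so
\[
F_0=0,\qquad\text{whereas}\qquad R_0=-\sum_{s\in\Z}(-1)^su(s)u(2-s)=-\frac1{60}.
\]
Since $R_0$ is negative, no other choice of non-intersection condition could make it a probability.

These values agree with Theorem \ref{main}. Indeed, $D(z)=1-\frac4{25}(1+z)(1+z^{-1})$, so
\[
\Lambda(z)=\frac1{(1-z/4)(1-z^{-1}/4)}=\frac{16}{15}\sum_{m\in\Z}4^{-|m|}z^m .
\]
The theorem gives $\Delta(z)=\Lambda(z)/16$ in the first case and $\Delta(z)=-\Lambda(z)/(16z)$ in the second.

\begin{remark}
The second case shows where the involution of \cite{AO} breaks down. Exactly three families with four edges contribute to $R_0$, with horizontal displacements $(1,1)$, $(2,0)$ and $(0,2)$. All three violate (\ref{cond}), and they cannot be cancelled in pairs. For the last one, the rule of \cite{AO} calls for switching $P_2$ with its own translate $\cS P_2$, which does not produce a transposition.
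\end{remark}

\section{The circular orthogonal ensemble}\label{circular}

Run $n$ independent copies of the Markov chain from $a_1,\dots,a_n$, stopped on $\partial\Gamma$. Let $\mathcal{E}$ be the event that they all arrive and satisfy (\ref{cond}), and assume $\mathbb{P}(\mathcal{E})>0$. On $\mathcal{E}$, the argument for $(*)$ shows that the end points are distinct modulo $M$. They form a random $n$-element subset $\mathcal{Y}$ of $\Z/M\Z$. Write $\Delta_Y$ for the determinant with end points $Y=\{y_1,\dots,y_n\}$, $0\leq y_n<\dots<y_1<M$. As $\Lambda(\zeta)$ does not depend on $Y$, Corollary \ref{three} gives
\begin{equation}\label{conditional}
\mathbb{P}(\mathcal{Y}=Y\mid\mathcal{E})=\frac{\Delta_Y(\zeta)}{\sum_{Y'}\Delta_{Y'}(\zeta)}.
\end{equation}
The \emph{normalised} determinant thus has exactly the meaning intended in \cite{AO}. The Fourier argument of \cite[Proposition 5.5]{AO}, carried out on the lattice, now yields a discrete circular orthogonal ensemble. For the scaling limit of spanning tree branches in general domains, see \cite{BLLP}.

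\begin{proposition}
Let the upward edges from the bottom row have weight $\frac12$, and all other edges leaving $U$ weight $\frac14$. For fixed $M$ and $a_1,\dots,a_n$,
\[
\lim_{N\to\infty}\mathbb{P}(\mathcal{Y}=Y\mid\mathcal{E})=\frac1Z\prod_{1\leq j<k\leq n}\big|e^{2\pi\ii y_j/M}-e^{2\pi\ii y_k/M}\big|,
\]
where $Z$ does not depend on $Y$.
\end{proposition}

\begin{proof}
For $|t|\leq\pi$ define $\alpha_t\geq0$ by $\cosh\alpha_t+\cos t=2$; it is strictly increasing in $|t|$. The function $(x,y)\mapsto e^{\ii tx}\cosh(\alpha_ty)$ is bounded and harmonic for the chain, so the horizontal displacement from the bottom row to the top has characteristic function $1/\cosh(N\alpha_t)$. With $\Theta=\{t\in(-\pi,\pi]:e^{\ii tM}=\zeta\}$, finite Fourier inversion gives
\[
\sum_{k\in\Z}\zeta^kh(a_i,\cS^kb_j)=\frac1M\sum_{t\in\Theta}\frac{e^{\ii t(x_i-y_j)}}{\cosh(N\alpha_t)}.
\]
By the Cauchy--Binet formula,
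\[
\Delta_Y(\zeta)=\frac1{M^n}\sum_{T\subset\Theta,\ |T|=n}\frac{\det(e^{\ii tx_j})_{t\in T,\,j\leq n}\,\det(e^{-\ii ty_j})_{t\in T,\,j\leq n}}{\prod_{t\in T}\cosh(N\alpha_t)}.
\]
The sum $\sum_{t\in T}\alpha_t$ is minimised only by $T=\{\frac{2\pi}M(s-\frac{n+1}2):1\leq s\leq n\}$. For this $T$ the two determinants are, up to factors of modulus one, the Vandermonde determinants of the points $e^{2\pi\ii x_j/M}$ and $e^{-2\pi\ii y_j/M}$. Neither vanishes, so this term dominates as $N\to\infty$. Since $\Delta_Y(\zeta)\geq0$, we may take absolute values and substitute in (\ref{conditional}).
\end{proof}

\section{Conclusions}

The cyclic condition (\ref{cond}) accounts exactly once for each loop of winding number zero which meets the loop-erased paths. The determinant accounts for the winding loops as well. This proves the affine identity with the factor $\Lambda$, and explains why it fails without it. Because every winding loop meets every crossing of the cylinder, the factor is the same for all end points, and it cancels from their conditional distribution.

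\end{document}
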